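# Magnetic bag solutions to the SU(2) monopole equations from an exact local model

Claude

*Autonomous unpublished manuscript*

**Abstract:** Taubes's existence theorem for magnetic bag like monopoles on $\mathbb R^3$ is given a short proof, and its factor $(\ln N)^{21}$ is reduced to $\ln N$. Each of the $N$ monopoles that are glued together is an exact solution in the field of the other $N-1$. The gluing error is then exponentially small, and one contraction mapping removes it.

## 1. Introduction

Bolognesi [Bol] conjectured that there are SU(2) monopoles with large charge $N$ whose Higgs field is almost zero inside a sphere of radius about $N$, and which are almost Abelian outside it. Taubes constructed such monopoles, with explicit bounds, in Theorem 1.4 of [T]. This note gives a short, self-contained proof of that theorem with better bounds. Parts 1 and 2 below recall the statement, Part 3 states the results, and Part 4 describes the method and its sources.

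*Part 1*: Give $\mathfrak{su}(2)$ the inner product $\langle \mathfrak a\mathfrak b\rangle=-2\operatorname{trace}(\mathfrak a\mathfrak b)$. Let $A$ be a smooth connection on the product SU(2) bundle over $\mathbb R^3$, and let $\Phi$ be a smooth map to $\mathfrak{su}(2)$. The pair $(A,\Phi)$ is a *monopole of charge $N$* when

$$*F_A=d_A\Phi,\qquad \lim_{|x|\to\infty}|\Phi|=1,\qquad \int_{\mathbb R^3}\langle F_A\wedge d_A\Phi\rangle=4\pi N. \tag{1.1}$$

A number $\varepsilon>0$ determines three radii:

- $R_\varepsilon$ is the infimum of those $R$ with $|\Phi|>\varepsilon$ where $|x|>R$.
- $r_\varepsilon$ is the supremum of those $r$ with $|\Phi|<\varepsilon$ where $|x|<r$.
- $\hat r_\varepsilon$ is the supremum of those $r$ for which the average of $|\Phi|$ over the $|x|=r$ sphere is less than $\varepsilon$.

Theorems 1.1–1.3 of [T] are a priori bounds for these radii. They are independent of the existence theorem and are not revisited here.

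*Part 2*: Put $\varepsilon=N^{-1/2}(\ln N)^{21}$ and $\varrho=N(1+\kappa\varepsilon)$. Theorem 1.4 of [T] asserts that, for some $\kappa$ and all $N>\kappa$, there are charge $N$ monopoles with $R_\varepsilon\le\varrho$, with $r_{\kappa^2\varepsilon},\hat r_{\kappa^2\varepsilon}\ge\varrho$, and with all zeros of $\Phi$ in a shell of inner radius $\varrho$ and thickness at most $\kappa N^{1/2}(\ln N)^{16}$.

The printed statement has a small slip. The bound $R_\varepsilon\le\varrho$ forbids zeros where $|x|\ge\varrho$, yet $\Phi$ must vanish somewhere. Either $\varrho$ should be the outer radius of the shell, or the bound for $R_\varepsilon$ should be increased by the shell's thickness. Both readings are proved here.

*Part 3*: Write $\varepsilon_N=N^{-1/2}\ln N$.

**Theorem 1.1**: *There is a number $\kappa>1$ for which the following holds. Let $N>\kappa$ be an integer, let $\varepsilon_N\le\varepsilon\le N^{-1/2}(\ln N)^{21}$, and put $\varrho=N(1+\kappa\varepsilon)$. Let $S$ be either of the shells*

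$$\{\varrho-2\sqrt N\le|x|\le\varrho\},\qquad \{\varrho\le|x|\le\varrho+2\sqrt N\}.$$

*Then there is a monopole of charge $N$ such that every zero of $\Phi$ lies in $S$, the radius $R_\varepsilon$ is at most the outer radius of $S$, and both $r_{\kappa^2\varepsilon}$ and $\hat r_{\kappa^2\varepsilon}$ are at least $\varrho$.*

The largest allowed $\varepsilon$ gives Taubes's theorem, with a thinner shell. Theorem 1.1 follows from a pointwise comparison of $|\Phi|$ with the Higgs field of the ideal bag of radius $R$, which is

$$\phi_R(x)=1-\frac{N}{\max(|x|,R)}.$$

**Theorem 1.2**: *There is a number $c>1$ for which the following holds. Let $N>c$ be an integer and let $R>N$ satisfy $1-N/R\ge 2c\,\varepsilon_N$. Then there is a monopole of charge $N$ such that*

- *$|\Phi|\le\phi_R+c\,\varepsilon_N$ on all of $\mathbb R^3$;*
- *$|\Phi|\ge\phi_R-c\,\varepsilon_N$ where $\big||x|-R\big|\ge\sqrt N$.*

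*Part 4*: As in [T], the construction starts from $N$ Dirac monopoles spread over a sphere and replaces each singularity by a smooth core. The cores in [T] are Prasad–Sommerfield solutions [PS], so the magnetic field of the other $N-1$ monopoles has to be cut off near each one. The resulting error is too large for the standard perturbation theory of Chapter IV in [JT]. The multi-center iteration and the weighted estimates in Sections 4 and 5 of [T] are there to cope with it.

Sun and Wang [SW] recently proved a convergence theorem for bags of general shape, using the same cores and a simpler deformation step. They keep the limiting Higgs field above a fixed positive constant and finish with a diagonal argument. As they point out, this gives no rate in $N$, so it does not yield the theorem above.

The proof here avoids the large error by using cores that solve the equations exactly in the field of the other monopoles. Exact solutions for one monopole in an Abelian background are known. Lee and Park [LP] treated a uniform field, Cherkis and Durcan [CD] one Dirac singularity, and Blair and Cherkis [BC] any number of them. Formula (2.1) below adapts the Blair–Cherkis solution to an arbitrary positive harmonic function on a ball, and the credit for its form is theirs. It is verified here from scratch. The new step is to use it as the gluing model, after which the elementary perturbation argument from [JT] suffices.

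Section 2 describes the model, Section 3 glues, and Section 4 deforms the result and proves the theorems. Throughout, $c_0>1$ is an absolute constant whose value may grow from one appearance to the next, and $B_t(p)$ is the open ball with radius $t$ and center $p$.

## 2. One monopole in a harmonic background

### a) The model

Identify $\mathfrak{su}(2)$ isometrically with $\mathbb R^3$ so that $[\mathfrak a,\mathfrak b]=\mathfrak b\times\mathfrak a$. Identify 1-forms with vector fields, so that $*d$ is curl. Write $\rho=|x|$ and $n=x/\rho$.

Let $V$ be a positive harmonic function on a ball about the origin. Define

$$W(x)=\int_0^1V(tx)\,dt,\qquad s=\rho W,\qquad v=\nabla s,\qquad f=\coth s,\qquad k=\frac1{\sinh s}.$$

Let $T$ be the endomorphism of $\mathbb R^3$ that multiplies $n$ by $f$ and multiplies vectors orthogonal to $n$ by $k$. The model is the pair whose Higgs field, and whose connection form on a vector $X$, are

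$$\Phi_V=Tv-\frac n\rho,\qquad A_V(X)=T(X\times v)-\frac{X\times n}{\rho}. \tag{2.1}$$

The case $V=1$ is the Prasad–Sommerfield solution.

**Lemma 2.1**: *The pair $(A_V,\Phi_V)$ extends smoothly over the origin and obeys $*F_A=d_A\Phi$.*

*Proof of Lemma 2.1*: There are four steps.

Step 1: This step proves smoothness. Put $y=Wx$, so that $|y|=s$, and put

$$M(y)=sT=\frac{s}{\sinh s}\,I+\frac{\tanh(s/2)}{s}\,y\otimes y.$$

Since $v=Wn+\rho\nabla W$, formula (2.1) reads

$$\begin{aligned}\Phi_V&=W\,\frac{\coth s-s^{-1}}{s}\,y+M(y)\nabla\ln W,\\ A_V(X)&=W\,\frac{(\sinh s)^{-1}-s^{-1}}{s}\,X\times y+M(y)(X\times\nabla\ln W).\end{aligned} \tag{2.2}$$

The four functions of $s$ that appear in $M$ and in (2.2) are even and real analytic. They are therefore smooth functions of $y$, and the pair is smooth.

Step 2: This step splits the pair into components. The function $W$ is harmonic and $W+x\cdot\nabla W=V$. Put $a=v\times n=\nabla W\times x$. Then

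$$v\cdot n=V,\qquad \operatorname{div}v=\frac{2V}{\rho},\qquad \operatorname{curl}a=2\nabla W+(x\cdot\nabla)\nabla W=\nabla V. \tag{2.3}$$

Write $\sigma$ for $n$ regarded as an element of $\mathfrak{su}(2)$. The Dirac connection $A_0(X)=\rho^{-1}n\times X$ makes $\sigma$ parallel and has $*F_{A_0}=d(-\rho^{-1})\,\sigma$. The orthogonal complement $\Lambda$ of $\sigma$ is a Hermitian line bundle, with $i$ acting as $[\sigma,\cdot\,]$. The bracket of two of its elements is $[\xi,\xi']=\operatorname{Im}(\bar\xi\xi')\sigma$. In this proof, derivatives of $\Lambda$-valued objects are $A_0$-covariant, and dot and cross products are complex bilinear in the spatial index.

Let $\zeta$ be the $\Lambda$-valued 1-form $X\mapsto X-(n\cdot X)n$. If $(e_1,e_2,n)$ is a local oriented orthonormal frame and $e_1$ is used to trivialize $\Lambda$, then $\zeta=e_1-ie_2$. The definition gives

$$n\cdot\zeta=0,\qquad n\times\zeta=i\zeta,\qquad \nabla_X\zeta=-\rho^{-1}(X\cdot\zeta)\,n. \tag{2.4}$$

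It follows that $\operatorname{div}\zeta=0$ and $\operatorname{curl}\zeta=i\zeta/\rho$.

Put $\psi=v\cdot\zeta$ and $w=v\times\zeta$. Then (2.1) says that

$$A_V=A_0+fa\,\sigma+kw,\qquad \Phi_V=(fV-\rho^{-1})\,\sigma+k\psi. \tag{2.5}$$

Note also that $\nabla f=-k^2v$ and $\nabla k=-fk\,v$.

Step 3: The $\sigma$ component of $*F_A-d_A\Phi$ is

$$\operatorname{curl}(fa)-\nabla(fV)+k^2\big(\operatorname{Re}w\times\operatorname{Im}w-\operatorname{Im}(\bar w\psi)\big).$$

By (2.3), the first two terms add up to $k^2(Vv-v\times a)$. The last term cancels them, because

$$\operatorname{Re}w\times\operatorname{Im}w=-(v\times e_1)\times(v\times e_2)=-Vv,\qquad \operatorname{Im}(\bar w\psi)=v\times(v_1e_2-v_2e_1)=-v\times a.$$

Step 4: The $\Lambda$ component of $*F_A-d_A\Phi$ is

$$\operatorname{curl}(kw)-\nabla(k\psi)+ifk\,(a\times w-\psi a)+i(fV-\rho^{-1})\,kw .$$

This equals

$$k\Big[\operatorname{curl}w-\nabla\psi-\frac i\rho\,w\Big]+fk\Big[\psi v-v\times w+i\,a\times w+i(Vw-\psi a)\Big]. \tag{2.6}$$

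Both brackets are computed with the identity

$$V\zeta-\psi n=v\times(\zeta\times n)=-iw. \tag{2.7}$$

Consider the first bracket. Since $\operatorname{curl}v=0$, the product rules for $\operatorname{curl}(v\times\zeta)$ and $\nabla(v\cdot\zeta)$, together with (2.3) and (2.4), give

$$\operatorname{curl}w-\nabla\psi=(\operatorname{div}\zeta)v-(\operatorname{div}v)\zeta-2\nabla_v\zeta-v\times\operatorname{curl}\zeta=-\frac2\rho(V\zeta-\psi n)-\frac i\rho\,w .$$

By (2.7) this is $iw/\rho$, so the first bracket vanishes.

For the second bracket, cross (2.7) with $v$ to get $i(Vw-\psi a)=v\times w$. In addition,

$$a\times w=(v\times n)\times(v\times\zeta)=\big(v\cdot(n\times\zeta)\big)v=i\psi v.$$

The four terms therefore cancel in pairs. ∎

### b) Bounds for the model

Replacing $(f,k)$ by $(1,0)$ in (2.5) gives the Abelian pair

$$\big(A_0+a\sigma,\ (V-\rho^{-1})\sigma\big). \tag{2.8}$$

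By (2.3), its curvature is $*d(V-\rho^{-1})\,\sigma$, so it too is a solution where $\rho>0$.

**Lemma 2.2**: *Suppose that $L\ge1$ and $mL\ge4$, and that $V$ is harmonic on $B_{2L}(0)$ with $m\le V\le1$. Then $(A_V,\Phi_V)$ has $C^2$ norm at most $c_0$ on $B_L(0)$. Its difference from (2.8) has $C^2$ norm at most $c_0e^{-mL/2}$ where $\frac12L\le\rho\le L$.*

*Proof of Lemma 2.2*: The function $W$ is harmonic on $B_{2L}(0)$ with $m\le W\le1$. The derivative estimates for positive harmonic functions give $|\nabla^jW|\le c_0L^{-j}W$ on $B_L(0)$ for $j\le3$. So the first two derivatives of $y$ are bounded by $c_0$ there, and $\nabla\ln W$ has $C^2$ norm at most $c_0/L$.

Every function of $y$ in (2.2) has bounded first and second derivatives. Each is itself bounded except $M$, and $|M|\le c_0(1+s)\le c_0L$. This proves the first claim.

Where $\frac12L\le\rho\le L$, both $n$ and $v$ have $C^2$ norm at most $c_0$, and $s\ge\frac12mL\ge2$. Hence $f-1$ and $k$ have $C^2$ norm at most $c_0e^{-mL/2}$ there. The second claim now follows from (2.5). ∎

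## 3. A pair that almost solves (1.1)

### a) Gluing

Let $\Theta$ be a set of $N$ points in $\mathbb R^3$. Define

$$\phi=1-\sum_{q\in\Theta}\frac1{|x-q|},\qquad V_p=1-\sum_{q\in\Theta-p}\frac1{|x-q|}\quad(p\in\Theta).$$

Call $(\Theta,L,m)$ *admissible* if $L\ge12$, $mL\ge4$, the balls $B_{2L}(p)$ are pairwise disjoint, and $V_p\ge m$ on $B_{2L}(p)$ for each $p\in\Theta$. Assume this for the rest of the subsection. Then $\phi\ge m-2/L>0$ on the boundary of each $B_{L/2}(p)$. By the minimum principle, $0<\phi<1$ outside these balls.

*Part 1*: The 2-form $*d\phi$ is closed on $\mathbb R^3-\Theta$ and has integral $4\pi$ over a small sphere about each point of $\Theta$. So there is a Hermitian line bundle $\Lambda$ over $\mathbb R^3-\Theta$ with a unitary connection of curvature $i*d\phi$.

Make $\mathbb R\sigma\oplus\Lambda$ into a bundle with fiber $\mathfrak{su}(2)$ by the rules $[\sigma,\xi]=i\xi$ and $[\xi,\xi']=\operatorname{Im}(\bar\xi\xi')\sigma$. Extend the connection by declaring $\sigma$ parallel, and call the result $A_\Theta$. Put $\Phi_\Theta=\phi\sigma$. This Abelian pair obeys $*F_A=d_A\Phi$.

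*Part 2*: Fix $p\in\Theta$, move the origin to $p$, and take $V=V_p$ in Section 2. The pair (2.8) then has Higgs field $\phi\sigma$ and curvature $*d\phi\,\sigma$. Line bundles with connections of equal curvature over a simply connected domain are isomorphic. So (2.8) is isomorphic to $(A_\Theta,\Phi_\Theta)$ over $B_L(p)-p$.

Use these isomorphisms to attach the product bundles $B_L(p)\times\mathfrak{su}(2)$. The result is an $\mathfrak{su}(2)$ bundle over $\mathbb R^3$, and any such bundle is isomorphic to the product bundle.

Fix once and for all a smooth function $\chi:\mathbb R\to[0,1]$ that equals 1 on $(-\infty,\frac12]$ and 0 on $[\frac34,\infty)$. Put $\chi_p=\chi(|x-p|/L)$. Define $(A_G,\Phi_G)$ to be $(A_\Theta,\Phi_\Theta)$ outside the balls $B_L(p)$, and to be

$$\chi_p\,(A_{V_p},\Phi_{V_p})+(1-\chi_p)\,(A_\Theta,\Phi_\Theta)$$

on $B_L(p)$. This pair is smooth. Its error is $g=*F_{A_G}-d_{A_G}\Phi_G$.

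**Lemma 3.1**: *If $(\Theta,L,m)$ is admissible, then:*

- *Every ball of radius 1 has a gauge in which $(A_G,\Phi_G)$ has $C^2$ norm at most $c_0$.*
- *The error $g$ is supported in $\bigcup_pB_L(p)$, and $|g|+|\nabla_{A_G}g|\le c_0e^{-mL/2}$.*

*Proof of Lemma 3.1*: On $B_L(p)$, Lemmas 2.1 and 2.2 show that $(A_G,\Phi_G)$ is within $c_0e^{-mL/2}$ in $C^2$ of a solution whose $C^2$ norm is at most $c_0$. Outside these balls $g=0$. This proves the second bullet, and it proves the first for unit balls contained in some $B_L(p)$.

For any other unit ball, the concentric ball of radius 2 has distance at least $L-3\ge\frac34L$ from $\Theta$. There the pair is Abelian and $\phi$ is harmonic with $0<\phi<1$. So $\phi$ has $C^3$ norm at most $c_0$ on the unit ball. The Poincaré lemma's primitive of $*d\phi$ then supplies the required gauge. ∎

### b) The choice of $\Theta$

The next lemma plays the role of Lemma 3.1 in [T]. Its proof uses a zonal equal area partition of the kind found in [RSZ] and [Le].

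**Lemma 3.2**: *There is a number $c_1>1$ for which the following holds. If $N>c_1$ and $R\ge N$, then the $|x|=R$ sphere contains a set $\Theta$ of $N$ points such that*

- *distinct points of $\Theta$ are at least $4\sqrt N/c_1$ apart;*
- *if $x\in\mathbb R^3$ and $p$ is a point of $\Theta$ nearest to $x$, then $|V_p(x)-\phi_R(x)|\le c_1\varepsilon_N$.*

*Proof of Lemma 3.2*: Put $d=R/\sqrt N$, so that $d\ge\sqrt N$. Let $\mu$ be the uniform measure of total mass $N$ on the sphere. Then

$$1-\phi_R(x)=\int\frac{d\mu(y)}{|x-y|},\qquad \mu(B_t(x))\le c_0\frac{t^2}{d^2}\quad\text{for all }x,t. \tag{3.1}$$

Step 1: Let $K=\lfloor\sqrt{N/2}\rfloor-1$. For $0\le j\le K$, define the polar angle $\theta_j$ by $\sin(\theta_j/2)=j/\sqrt N$. The cap $\theta\le\theta_j$ has mass $j^2$. Cut the zone $\theta_{j-1}\le\theta\le\theta_j$ along meridians into $2j-1$ congruent cells, and do the same in the southern hemisphere. Cut the remaining equatorial zone into $N-2K^2$ congruent cells. This gives $N$ cells, each of mass 1.

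Every zone has width comparable to $d$. For $j\ge2$, the parallels in the $j$th zone have length comparable to $jd$. The parallels in the equatorial zone have length comparable to $\sqrt N\,d$, and $N-2K^2$ is comparable to $\sqrt N$. So each cell has diameter at most $\lambda d$ and contains a disc of radius $d/\lambda$, where $\lambda>1$ is an absolute constant.

Let $\Theta$ be the set of centers of these discs. The discs are disjoint, so distinct points of $\Theta$ are at least $d/c_0$ apart. This gives the first bullet.

Step 2: Let $\mathcal C_q$ be the cell of $q\in\Theta$. Fix $x$ and a nearest point $p$. Then $|x-q|\ge\frac12|p-q|$ for all $q\in\Theta$. If $|p-q|\ge4\lambda d$, it follows that

$$\Big|\frac1{|x-q|}-\int_{\mathcal C_q}\frac{d\mu(y)}{|x-y|}\Big|\le\frac{c_0\,d}{|p-q|^2}. \tag{3.2}$$

By (3.1), for $t\ge d$ at most $c_0t^2/d^2$ points of $\Theta$ lie within distance $t$ of $p$. Summing (3.2) over dyadic ranges of $|p-q|$ between $d$ and $2R$ therefore gives at most $c_0d^{-1}\ln N$.

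At most $c_0$ points $q$ remain. For each of them, the integral in (3.2) is at most $c_0/d$ by (3.1). If $q\ne p$, then $|x-q|^{-1}\le c_0/d$ as well. Hence $|V_p(x)-\phi_R(x)|\le c_0d^{-1}\ln N\le c_0\varepsilon_N$. ∎

## 4. Deformation to a monopole

**Proposition 4.1**: *There is a number $\kappa_*\ge2$ for which the following holds. If $(\Theta,L,m)$ is admissible and $mL\ge\kappa_*\ln(NL)$, then there is a monopole of charge $N$ that differs from $(A_G,\Phi_G)$ by at most $e^{-mL/4}$ at every point.*

Subsections a) and b) prove this by the method of Chapter IV in [JT]. The right inverse used below also appears in [T] and [SW]. In these two subsections, $(A,\Phi)$ means $(A_G,\Phi_G)$.

### a) The linear equation

Let $h=(\alpha,\eta)$ consist of an $\mathfrak{su}(2)$-valued 1-form and an $\mathfrak{su}(2)$-valued function. Define

$$\begin{aligned}\mathcal Dh&=\big(*d_A\alpha-d_A\eta+[\Phi,\alpha],\ *d_A{*\alpha}+[\Phi,\eta]\big),\\ h\#h'&=\big(\tfrac12*[\alpha\wedge\alpha']-[\alpha,\eta'],\ 0\big).\end{aligned}$$

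Regard $g$ as the pair $(g,0)$. Then $(A+\alpha,\Phi+\eta)$ obeys the first equation in (1.1) if

$$\mathcal Dh+h\#h+g=0. \tag{4.1}$$

Define the Sobolev norms $H^1$ and $H^2$ using $\nabla_A$, and put $\|z\|_*=\|z\|_{L^{6/5}}+\|z\|_{H^1}$. By Lemma 3.1, the support of $g$ has volume at most $c_0NL^3$ and

$$\|g\|_*\le c_0(NL)^{5/2}e^{-mL/2}\le c_0\,12^{\,5/2-\kappa_*/4}\,e^{-mL/4} \tag{4.2}$$

when $\kappa_*\ge10$. The factor in front of $e^{-mL/4}$ can be made as small as desired by increasing $\kappa_*$.

In the gauges of Lemma 3.1, $\mathcal D$ is a fixed elliptic operator with constant coefficients plus a zeroth order term with $C^2$ norm at most $c_0$. Apply the interior elliptic estimate and the Sobolev inequality on unit balls, using a cover with bounded overlap. The result is

$$\|h\|_{H^2}\le c_0\big(\|\mathcal Dh\|_{H^1}+\|h\|_{L^2}\big),\qquad \sup|h|\le c_0\|h\|_{H^2}. \tag{4.3}$$

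The first inequality holds whenever $h\in L^2$ and the distribution $\mathcal Dh$ is in $H^1$. The local form of the second shows that elements of $H^2$ tend to zero at infinity. The Leibniz rule and the bound $\|h\|_{L^{12/5}}\le c_0\|h\|_{H^2}$ give

$$\|h\#h'\|_*\le c_0\|h\|_{H^2}\|h'\|_{H^2}. \tag{4.4}$$

**Lemma 4.2**: *If $\kappa_*$ is sufficiently large, then there is a linear map $Q:L^{6/5}\cap H^1\to H^2$ with $\mathcal DQz=z$ and $\|Qz\|_{H^2}\le c_0\|z\|_*$.*

*Proof of Lemma 4.2*: Write $\mathcal D=\sum_j\gamma_j\nabla_{A,j}+\operatorname{ad}\Phi$, where $\gamma_j(\alpha,\eta)=(*(dx_j\wedge\alpha)-\eta\,dx_j,\ \alpha_j)$. The $\gamma_j$ are skew and obey the quaternion relations $\gamma_j^2=-1$ and $\gamma_1\gamma_2=\gamma_3$. So the formal adjoint is $\mathcal D^\dagger=\sum_j\gamma_j\nabla_{A,j}-\operatorname{ad}\Phi$, and

$$\mathcal D\mathcal D^\dagger=\nabla_A^\dagger\nabla_A-(\operatorname{ad}\Phi)^2+\sum_j\gamma_j\operatorname{ad}g_j .$$

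Let $u$ be smooth with compact support. The operator $-(\operatorname{ad}\Phi)^2$ is nonnegative, so

$$\|\mathcal D^\dagger u\|_{L^2}^2\ge\|\nabla_Au\|_{L^2}^2-c_0\|g\|_{L^{3/2}}\|u\|_{L^6}^2 .$$

The Kato and Sobolev inequalities give $\|u\|_{L^6}\le c_0\|\nabla_Au\|_{L^2}$. Also $\|g\|_{L^{3/2}}\le\|g\|_*$, which is small by (4.2). Hence $\|u\|_{L^6}\le c_0\|\mathcal D^\dagger u\|_{L^2}$.

The functional $\mathcal D^\dagger u\mapsto\int\langle z,u\rangle$ is therefore well defined, with norm at most $c_0\|z\|_{L^{6/5}}$ on the $L^2$ closure of the set of such $\mathcal D^\dagger u$. Let $Qz$ be the element of this closure that represents it. Then $\mathcal DQz=z$ as distributions, and $\|Qz\|_{L^2}\le c_0\|z\|_{L^{6/5}}$. The $H^2$ bound follows from (4.3). ∎

### b) Proof of Proposition 4.1

Step 1: Take $\kappa_*$ large. By Lemma 4.2, (4.2) and (4.4), the map $h\mapsto-Q(g+h\#h)$ is a contraction of the closed ball of radius $2\|Qg\|_{H^2}$ in $H^2$. Its fixed point $h$ solves (4.1). By (4.2) and (4.3), $\sup|h|\le e^{-mL/4}$.

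Since $H^j_{\rm loc}$ is an algebra for $j\ge2$, elliptic regularity applied to (4.1) shows that $h$ is smooth. At infinity $h\to0$ and $\phi\to1$, so $|\Phi+\eta|\to1$.

Step 2: It remains to compute the charge. Both $F_A$ and $d_A\Phi$ are $O(|x|^{-2})$, and $\Phi$ is bounded. So $F_{A+\alpha}$ and $d_{A+\alpha}(\Phi+\eta)$ lie in $L^2$ and depend continuously on $(\alpha,\eta)\in H^2$. It is thus enough to evaluate the integral in (1.1) when $(\alpha,\eta)$ is smooth with compact support. For any pair, $\langle F_A\wedge d_A\Phi\rangle=d\langle\Phi F_A\rangle$. By Stokes' theorem, the integral equals

$$\lim_{t\to\infty}\int_{|x|=t}\phi\,{*d\phi}=4\pi N.\qquad∎$$

### c) Proof of Theorem 1.2

Take $c=\max(144c_1^2,\ 2\kappa_*c_1)$. Let $\Theta$ come from Lemma 3.2, and put

$$\delta=1-N/R,\qquad L=\sqrt N/c_1,\qquad m=\delta/2.$$

Then $L\ge12$, the balls $B_{2L}(p)$ are disjoint, and $p$ is the point of $\Theta$ nearest to each point of $B_{2L}(p)$. Since $\phi_R\ge\delta\ge2c\,\varepsilon_N$, Lemma 3.2 gives $V_p\ge\delta-c_1\varepsilon_N\ge m$ on this ball. Moreover,

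$$mL\ge\frac c{c_1}\ln N\ge2\kappa_*\ln N\ge\kappa_*\ln(NL).$$

So Proposition 4.1 applies, and $e^{-mL/4}\le N^{-1}\le\varepsilon_N$. Let $(A,\Phi)$ now denote the resulting monopole.

Suppose that $x$ lies outside all of the balls $B_L(q)$, and let $p$ be a nearest point of $\Theta$. At $x$ one has $|\Phi_G|=\phi=V_p-|x-p|^{-1}$ and $|x-p|^{-1}\le L^{-1}\le c_1\varepsilon_N$. Hence

$$\big||\Phi|-\phi_R\big|\le(2c_1+1)\varepsilon_N\qquad\text{outside }\bigcup_qB_L(q). \tag{4.5}$$

This proves the second bullet, because $L\le\sqrt N$.

The Bianchi identity and (1.1) give $\Delta|\Phi|^2=2|d_A\Phi|^2\ge0$. So $|\Phi|$ on $B_L(p)$ is at most its maximum on the boundary, where (4.5) holds. The function $\phi_R$ has Lipschitz constant at most $1/N$, so it varies by at most $2L/N\le2\varepsilon_N$ on the ball. Thus $|\Phi|\le\phi_R+(2c_1+3)\varepsilon_N$ everywhere, which proves the first bullet. ∎

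The proof also shows that the monopole is nearly Abelian. Outside the balls $B_L(p)$, it differs from $(A_\Theta,\Phi_\Theta)$ by at most $\exp(-\delta\sqrt N/(8c_1))$.

### d) Proof of Theorem 1.1

Choose $\kappa\ge4c+1$ so large that $N^{-1/2}(\ln N)^{21}\le1/(4c)$ whenever $N>\kappa$. Let $R=\varrho\pm\sqrt N$ be the middle radius of $S$. Since $\sqrt N\le N\varepsilon$,

$$1+(\kappa-1)\varepsilon\le R/N\le1+(\kappa+1)\varepsilon .$$

Consequently

$$1-N/R\ge\tfrac12\min\big(1,(\kappa-1)\varepsilon\big)\ge2c\,\varepsilon\ge2c\,\varepsilon_N ,$$

and Theorem 1.2 supplies a monopole of charge $N$.

Outside $S$, this monopole has $|\Phi|\ge2c\,\varepsilon-c\,\varepsilon_N>\varepsilon$. So all zeros of $\Phi$ lie in $S$, and $R_\varepsilon$ is at most the outer radius of $S$.

Where $|x|\le\varrho$, one has $\phi_R\le(\kappa+1)\varepsilon$, and so $|\Phi|\le(\kappa+1+c)\varepsilon<\kappa^2\varepsilon$. Therefore $r_{\kappa^2\varepsilon}\ge\varrho$ and $\hat r_{\kappa^2\varepsilon}\ge\varrho$. ∎
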